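\documentclass[12pt]{iopart}
\usepackage{cite}
\usepackage{amssymb}

\begin{document}

\title[Speed limit for the compression of BEC solitons]
{Speed Limit for the Compression of Soliton Matter Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The compression of a bright soliton by a time dependent scattering length is studied for the full one-dimensional Gross-Pitaevskii equation, without any ansatz. An explicit monotone ramp of duration at most $T$ is shown to compress the soliton by any prescribed factor with error $\delta\le\exp(-cT/\ln T)$ for large $T$. This bound does not depend on the compression factor, and holds also in a weak parabolic trap. Conversely, without a trap, every ramp of bounded size and variation that at least halves the width leaves an error which is at least exponential in $-T$. The shortest time needed to reach a small error is therefore of order $\ln(1/\delta)$, up to a factor $\ln\ln(1/\delta)$.
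\end{abstract}

\pacs{03.75.Lm, 05.45.Yv, 02.30.Jr}

\section{Introduction}

Bright matter-wave solitons are produced in Bose-Einstein condensates (BEC) whose attractive interaction is tuned by a Feshbach resonance \cite{Strecker,Khaykovich}. Abdullaev and Salerno \cite{AS} proposed to compress them by a slow increase of this attraction. Using collective coordinates and perturbation theory, they found that the width is inversely proportional to the nonlinear coefficient, and their simulations showed that this law survives fairly rapid ramps. They gave no estimate of the error. Faster protocols, known as shortcuts to adiabaticity, were later designed from the variational equation for the width \cite{Li1,Li2,Li3}, and minimal times for that equation were computed in Ref.~\cite{Huang}. In this reduced description the target is reached exactly, in a time that tends to zero as stronger controls are allowed. The description ignores radiation, however, so it does not tell how long an accurate compression takes in the Gross-Pitaevskii equation (GPE) itself.

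Here we answer this question up to a doubly logarithmic factor. We prove that a time of order $\ln(1/\delta)\ln\ln(1/\delta)$ is sufficient to compress a soliton with error $\delta$, {\it however large the compression factor is}. We also prove that, without a trap, a time of order $\ln(1/\delta)$ is necessary for small $\delta$, even if the scattering length may jump, overshoot or change sign. In particular, no such protocol is an exact shortcut.

Rigorous adiabatic theorems for nonlinear Schr\"odinger equations are known for small condensates \cite{Gang}, for a class of bounded nonlinearities \cite{FKJ} and, very recently, for repulsive condensates in varying traps \cite{BS}. They concern other settings and give an error of first order in the driving rate. Solitons in slowly varying potentials and media were treated in Refs.~\cite{FGJS,Abou,Munoz}. Exact self-similar compression is known when the nonlinearity and the trap are suitably matched \cite{Liang,PTK}, and accelerated adiabatic compression has been studied in optics \cite{Quiroga,Turitsyn}. Without a trap the exact solutions are chirped at all times, so they do not connect two stationary solitons. One of them forms the middle stage of our ramp. For the sufficient time we adapt the optimal truncation method of classical and linear quantum adiabatic theory \cite{Neishtadt,Nenciu}, and the energy method of Refs.~\cite{Weinstein,FGJS}. For the necessary time we borrow from unique continuation theory \cite{KPV,EKPV} the idea of propagating left and right moving waves from opposite ends of the time interval.

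Section 2 contains the two general estimates, an upper bound on the error for slow variations and a lower bound for arbitrary ones. In Section 3 we construct the ramp and compare the two bounds. Section 4 collects the results and their limitations.

\section{Analysis}

We use the normalized GPE of Ref.~\cite{AS}, with nonlinear coefficient $\gamma=2g(t)$,
\begin{equation}\label{gpe}
i\psi_t+\psi_{xx}+2g(t)|\psi|^2\psi-\omega^2x^2\psi=0 .
\end{equation}
Units are chosen so that $\|\psi\|^2=\int|\psi|^2dx=2$ and $g=1$ before the ramp. For $K\ge0$ let $\Phi_K$ be a minimizer of $\int(|\Phi_y|^2+Ky^2|\Phi|^2-|\Phi|^4)dy$ with $\|\Phi\|^2=2$. By rearrangement we take it positive, even and decreasing in $|y|$. In particular $\Phi_0=Q={\rm sech}\,y$. The ground state of Eq.~(\ref{gpe}) for constant $g$ is $S_g(x)=\sqrt g\,\Phi_{\omega^2/g^4}(gx)$. We start from $\psi(x,0)=S_1$ and define the error of a compression by the factor $R$, completed at time $t_f$, as
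\begin{equation}\label{err}
\delta=\min_\theta\|\psi(t_f)-e^{i\theta}S_R\| .
\end{equation}
The corresponding fidelity is $(1-\delta^2/4)^2$. We write $(f,h)={\rm Re}\int f\bar h$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

Three standard facts will be used.

(i) For piecewise $C^1$ functions $g$, Eq.~(\ref{gpe}) has a global solution, which conserves the norm and the parity and remains smooth and rapidly decreasing in $x$. This is the usual $L^2$-subcritical theory \cite{Cazenave,Carles}, which uses only a bound on $|g|$.

(ii) For $K=0$, minimizing sequences converge to $Q$ in $H^1$, up to phases and translations \cite{CL}.

(iii) Let $L_+=-\partial_y^2+1-6Q^2$ and $L_-=-\partial_y^2+1-2Q^2$. On even functions $L_+$ is invertible, and zero is a simple isolated eigenvalue of $L_-$ with eigenfunction $Q$. For even $v=v_1+iv_2$ one has \cite{Weinstein}
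\begin{equation}\label{coer}
(L_+v_1,v_1)+(L_-v_2,v_2)\ge c\|v\|_{H^1}^2-C\Big|\int vQ\,dy\Big|^2 .
\end{equation}

\subsection{{\it Case of slow variations}}

For $g>0$ we apply the lens transformation \cite{PTK}
\begin{equation}\label{lens}
\psi=\sqrt g\,u(y,\tau)\exp\Big(-\frac{ig_\tau}{4g}y^2\Big),\qquad y=gx,\qquad \tau=\int_0^tg^2dt' .
\end{equation}
It turns Eq.~(\ref{gpe}) exactly into
\begin{equation}\label{ueq}
iu_\tau+u_{yy}+2|u|^2u=K(\tau)y^2u,\qquad K=-\frac{g_{\tau\tau}}{4g}+\frac{\omega^2}{g^4}.
\end{equation}
Only $K$ needs to be small, so the total change of $g$ is unrestricted. Let $n\ge1$, and let $g(\tau)$ be of class $C^{n+2}$, with $g=1$ for $\tau\le0$ and $g=R$ for $\tau\ge\tau_f$. We call the variation slow, with time scale $\Lambda$, if
\begin{equation}\label{slow}
\kappa(\tau)\equiv\max_{0\le j\le n}\frac{\Lambda^j|K^{(j)}(\tau)|}{j!}\le\frac1{\Lambda^2},\qquad
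\int_0^{\tau_f}(\kappa+\tau|K|)\,d\tau\le B .
\end{equation}
We assume that $\Lambda$ exceeds a threshold depending only on $B$, and that
\begin{equation}\label{eps}
\epsilon\equiv C_0n/\Lambda\le1/2 ,
\end{equation}
where $C_0\ge1$ is an absolute constant fixed below. We shall prove that $\delta\le C_B\epsilon^n$, with $C_B$ depending only on $B$. To do so we build an approximate solution, identify it at the two ends of the ramp, and show that $u$ follows it.

\medskip\noindent{\it The approximate solution.}
We look for an even function $W=Q+p+iq$ and a real number $\mu=1+\nu_1$ for which
\begin{equation}\label{Edef}
E\equiv iW_\tau+W_{yy}-\mu W+2|W|^2W-Ky^2W
\end{equation}
is small. Introduce a real multiplier $\nu_2$ and put $z=(p,q,\nu_1,\nu_2)$. The conditions $E=i\nu_2Q$, $\|W\|^2=2$ and $\int qQ=0$ take the form ${\cal A}z={\cal F}(z)$, where
\begin{eqnarray}
{\cal A}z&=&\Big(L_+p+\nu_1Q,\ L_-q+\nu_2Q,\ \int pQ,\ \int qQ\Big),\nonumber\\
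{\cal F}_1&=&-q_\tau-Ky^2(Q+p)-\nu_1p+2Q(3p^2+q^2)+2p(p^2+q^2),\nonumber\\
{\cal F}_2&=&p_\tau-Ky^2q-\nu_1q+4Qpq+2q(p^2+q^2),\label{system}\\
{\cal F}_3&=&-\frac12\int(p^2+q^2),\qquad{\cal F}_4=0 .\nonumber
\end{eqnarray}
We use the norms $\|f\|_\sigma^2=\int e^{2\sigma|y|}(|f|^2+|f_y|^2)dy$, and let $\|z\|_\sigma$ be the sum of the norms of the four components. For $0<s\le\sigma\le1$,
\begin{equation}\label{alg}
\|fh\|_\sigma\le C\|f\|_\sigma\|h\|_\sigma,\qquad\|y^2f\|_{\sigma-s}\le Cs^{-2}\|f\|_\sigma .
\end{equation}
The identity $L_+(Q+yQ_y)=-2Q$ gives $\int QL_+^{-1}Q=-1/2\ne0$. Together with (iii), this shows that ${\cal A}$ is an isomorphism from $(H^3)^2\times\mathbb{C}^2$ to $(H^1)^2\times\mathbb{C}^2$ on even functions. Conjugation by $\cosh\sigma y$ changes it by $O(\sigma)$. Hence ${\cal A}^{-1}$ is uniformly bounded in $\|\cdot\|_\sigma$ for $0\le\sigma\le\sigma_0$, with an absolute $\sigma_0\in(0,1/4]$.

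We now iterate,
\[
z_0=0,\qquad z_{k+1}={\cal A}^{-1}{\cal F}(z_k),
\]
and define $W,\mu,\nu_2$ by $z_n$. Each $z_k$ is a polynomial in $K,\dots,K^{(k-1)}$ with real coefficients. Thus $z_n$, $\partial_\tau z_n$ and ${\cal F}(z_n)$ at a point $\tau_0$ are unchanged if $K$ is replaced by its Taylor polynomial of degree $n$ at $\tau_0$. After this replacement all the iterates are holomorphic in $\tau$, and $|K|\le2\kappa$ in the disc $|\tau-\tau_0|\le\Lambda/2$, where $\kappa=\kappa(\tau_0)$. For $0\le k\le n+1$ put
\[
|z|_k=\sup_{|\tau-\tau_0|\le s_k\Lambda/2}\|z(\tau)\|_{s_k\sigma_0},\qquad s_k=1-\frac k{4n}\ge\frac12 .
\]
In passing from $|\cdot|_k$ to $|\cdot|_{k+1}$, the derivative $\partial_\tau$ costs a factor $8n/\Lambda$ by Cauchy's estimate. Multiplication by $Ky^2$ costs $C\kappa n^2\le Cn/\Lambda$ by Eq.~(\ref{alg}). The nonlinear terms have Lipschitz constant $C/\Lambda$ on the ball of radius $1/\Lambda$. Therefore, for $|z|_k,|z'|_k\le1/\Lambda$,
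\begin{eqnarray}
|{\cal F}(z)-{\cal F}(z')|_{k+1}\le\epsilon|z-z'|_k,\nonumber\\
|{\cal A}^{-1}{\cal F}(z)-{\cal A}^{-1}{\cal F}(z')|_{k+1}\le\epsilon|z-z'|_k,\label{contr}
\end{eqnarray}
provided that $C_0$ is large enough. This fixes $C_0$. Since $|z_1|_1\le C\kappa$, induction gives $|z_{k+1}-z_k|_{k+1}\le C\kappa\epsilon^k$ and $|z_k|_k\le2C\kappa\le1/\Lambda$. The residual satisfies
\begin{equation}\label{resid}
|{\cal F}(z_n)-{\cal A}z_n|_{n+1}=|{\cal F}(z_n)-{\cal F}(z_{n-1})|_{n+1}\le C\kappa\epsilon^n .
\end{equation}
For real $\tau$, its first two components are the real and imaginary parts of $E-i\nu_2Q$, and the third is $1-\|W\|^2/2$. By Cauchy's estimate, $\partial_\tau\|W\|^2$ is also $O(\kappa\epsilon^n)$. Now Eq.~(\ref{Edef}) gives $2(E,iW)=\partial_\tau\|W\|^2$, and $(Q,W)=2+O(\kappa)$. It follows that $\nu_2=O(\kappa\epsilon^n)$. Writing $\|\cdot\|_*$ for $\|\cdot\|_{\sigma_0/2}$, we have at every real $\tau$
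\begin{eqnarray}
\|W-Q\|_*+\|W_\tau\|_*+|\mu-1|+|\mu_\tau|\le C\kappa(\tau),\nonumber\\
\|E\|_*+\big|\|W\|^2-2\big|\le C\kappa(\tau)\epsilon^n .\label{West}
\end{eqnarray}

\medskip\noindent{\it The ends of the ramp.}
At $\tau=0$ and $\tau=\tau_f$ the Taylor polynomial of $K$ is a constant in $[0,\Lambda^{-2}]$. There $W$ is real, and $W=Q$ if $\omega=0$. If $\omega\ne0$ we compare $W$ with $\Phi_K$.

As $K\to0$, testing the energy with $Q$ shows that $\Phi_K$ is a minimizing sequence for the untrapped problem and that $K\|y\Phi_K\|^2\to0$. By (ii), $\Phi_K\to Q$ in $H^1$, and its Lagrange multiplier $\mu_K$ tends to $1$. Monotonicity gives $\Phi_K^2\le1/|y|$. Hence, for small $K$ and $|y|\ge4$,
\[
\Phi_K''=(\mu_K+Ky^2-2\Phi_K^2)\Phi_K\ge\Phi_K/4 .
\]
By comparison and convexity, $\Phi_K+|\Phi_K'|\le Ce^{-|y|/2}$ for $|y|\ge5$. Thus $z_*=(\Phi_K-Q,0,\mu_K-1,0)$ tends to zero in $\|\cdot\|_{\sigma_0}$. It solves ${\cal A}z_*={\cal F}(z_*)$, so that $\|z_*\|_{\sigma_0}\le C(K+\|z_*\|_{\sigma_0}^2)$, and hence $\|z_*\|_{\sigma_0}\le CK\le1/\Lambda$. Applying Eq.~(\ref{contr}) $n$ times to $z_*$ and $z_k$, we get
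\begin{equation}\label{ends}
\|W-\Phi_K\|_*\le C\epsilon^n\qquad\mbox{at }\tau=0\mbox{ and }\tau=\tau_f .
\end{equation}

\medskip\noindent{\it Stability.}
Write $u=e^{i\theta}U$ with $U=W+v$ and $\theta=\arg\int u\bar W$, so that $(v,iW)=0$. Put $V=\|v\|_{H^1}$ and $\bar V(\tau)=\sup_{[0,\tau]}V$. By Eq.~(\ref{ends}), $V+\|yv\|\le C\epsilon^n$ at $\tau=0$. We work on the maximal interval on which $V$ stays below a small absolute constant. Let $G_f=-f_{yy}+\mu f-2|f|^2f$, $G=G_U-G_W$ and $\lambda=\theta_\tau-\mu$. Then Eqs.~(\ref{ueq}) and (\ref{Edef}) give
\begin{equation}\label{veq}
iv_\tau=G+\lambda U+Ky^2v-E .
\end{equation}
Differentiating $(v,iW)=0$ yields $(iv_\tau,W)=(v,iW_\tau)$, whence $|\lambda|\le C(V+\kappa\epsilon^n)$. Consider the relative energy
\[
H=\int\Big(|v_y|^2+\mu|v|^2-|W+v|^4+|W|^4+4|W|^2{\rm Re}(\bar Wv)\Big)dy,
\]
whose gradient in $v$ is $2G$. It equals the quadratic form in Eq.~(\ref{coer}) up to $O(\kappa V^2+V^3)$. Conservation of the norm gives $|(v,W)|\le C(V^2+\epsilon^n)$, and so $|\int vQ|\le C(V^2+\kappa V+\epsilon^n)$. Consequently
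\begin{equation}\label{Hbd}
cV^2-C\epsilon^{2n}\le H\le CV^2 .
\end{equation}
Since $(iG,G)=0$, Eq.~(\ref{veq}) implies
\[
\frac{dH}{d\tau}=\partial_\tau H+2(iG,\lambda U+Ky^2v-E).
\]
The explicit derivative $\partial_\tau H$ acts on $W$ and $\mu$, and is $O(\kappa V^2)$. Next, $(iG_f,f)=0$ for every $f$, and $G_W=iW_\tau-Ky^2W-E$. Thus $(iG,U)=-(iG_W,v)=O(\kappa V)$. Integration by parts gives $(iG,E)=O(\kappa\epsilon^nV)$ and
\[
(iG,y^2v)=2(iv_y,yv)-2\big(i(|U|^2-|W|^2)yW,yv\big)=O(V\|yv\|).
\]
The last estimate also controls $\partial_\tau\|yv\|^2=2(iy^2v,G+\lambda W-E)$. We obtain
\begin{eqnarray}
\Big|\frac{dH}{d\tau}\Big|\le C\big(\kappa V^2+\kappa\epsilon^nV+|K|V\|yv\|\big),\nonumber\\
\|yv\|\le C_B\epsilon^n+C\tau\bar V .\label{dH}
\end{eqnarray}
Integrating, and using Eq.~(\ref{Hbd}), we find
\[
\bar V(\tau)^2\le C\epsilon^{2n}+C_B\epsilon^n\bar V(\tau)+C\int_0^\tau(\kappa+s|K|)\bar V^2ds .
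\]
Young's and Gronwall's inequalities, with Eq.~(\ref{slow}), give $\bar V\le C_B\epsilon^n$. Since $\epsilon^n\le C_0n2^{1-n}/\Lambda\le C_0/\Lambda$, the smallness of $V$ persists up to $\tau_f$ when $\Lambda$ is large. From Eqs.~(\ref{West}) and (\ref{ends}) we conclude that {\it every slow variation satisfies}
\begin{eqnarray}
\min_\theta\|u(\tau)-e^{i\theta}Q\|_{H^1}\le C\kappa(\tau)+C_B\epsilon^n,\qquad0\le\tau\le\tau_f,\label{during}\\
\delta\le\min_\theta\|u(\tau_f)-e^{i\theta}\Phi_{\omega^2/R^4}\|_{H^1}\le C_B\Big(\frac{C_0n}\Lambda\Big)^n .\label{upper}
\end{eqnarray}
Eq.~(\ref{during}) proves the laws of Ref.~\cite{AS}, amplitude $\sqrt g$ and width $1/g$, with the chirp given by Eq.~(\ref{lens}). The constants do not depend on $n$, $R$ or $\tau_f$.

\subsection{{\it Case of arbitrary variations}}

We now take $\omega=0$ and $R\ge2$. Let $T\ge1$ and $M\ge2$, and let $g$ be any real piecewise $C^1$ function on $[0,t_f]$ with
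\begin{equation}\label{class}
t_f\le T,\qquad|g|\le M,\qquad\mbox{total variation of }g\le MT .
\end{equation}
The obstruction to compression is the tail $e^{-|x|}$ of the initial soliton, which is too dilute to feel the interaction. To turn this into a proof, we must exclude that a dense part of the condensate travels to the tail and comes back.

We may assume $\delta\le1$. Write $\psi(t_f)=e^{i\theta}S_R+r$ with $\|r\|=\delta$, and put
\[
\rho=|\psi|^2,\qquad F=2g\rho\psi,\qquad A(L)=\sup_{0\le t\le t_f}\|\psi(t)\|_{L^2(x>L)} .
\]
The energy $\|\psi_x\|^2-g\int\rho^2$ changes by $-(\int\rho^2)\,dg$, and $\int\rho^2\le C\|\psi_x\|$. Hence $\|\psi_x\|\le CMT$. Since $\partial_t\|x\psi\|\le2\|\psi_x\|$, we also have $\|xr\|\le CMT^2$. Using $\sup_{x>L}\rho\le2A(L)\|\psi_x\|$, we get
\begin{equation}\label{Fbd}
2T\|F\|\le\Gamma,\qquad T\|F\|_{L^2(x>L)}\le\Gamma A(L)^2,\qquad\Gamma\equiv C_1(MT)^2,
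\end{equation}
where $C_1$ is a sufficiently large absolute constant.

\medskip\noindent{\it Confinement of the atoms.}
The conservation laws for mass and momentum give
\begin{equation}\label{stress}
\rho_{tt}=\big(4|\psi_x|^2-\rho_{xx}-2g\rho^2\big)_{xx} .
\end{equation}
Introduce the lengths $w=C_2(MT^2)^{1/3}$, with $C_2\ge1$, and $D=\sqrt{w/M}\le w$. Fix a smooth even real function $\varphi$, supported in $[-1,1]$, with $\int\varphi^2=1$. Let $a(s)$ be the convolution of $s_+=\max(s,0)$ with $D^{-1}\varphi^2(s/D)$, so that $s_+\le a(s)\le(s+w)_+$. Define
\[
I(x,t)=\int a(x'-x)\rho(x',t)\,dx',\qquad m(x,t)=\int_{|x'-x|\le D}\rho(x',t)\,dx' .
\]
With $f(x')=\varphi((x'-x)/D)\psi(x')$, Eq.~(\ref{stress}) and the inequality $\|f\|_\infty^2\le\|f\|\|f'\|$ give
\begin{eqnarray}
DI_{tt}&\ge&2\|f'\|^2-CmD^{-2}-CMm^{3/2}\|f'\|\nonumber\\
&\ge&-C\big(mD^{-2}+M^2m^3\big).\label{Itt}
\end{eqnarray}
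Moreover, $a(s+3D)+a(s-3D)-2a(s)$ is nonnegative, and is at least $D$ for $|s|\le D$. Therefore
\begin{equation}\label{Ixx}
Dm\le I(x+3D,t)+I(x-3D,t)-2I(x,t).
\end{equation}
These two inequalities allow a maximum principle. We compare $I$ with
\[
J=50\Big(1+\frac{t(t_f-t)}{T^2}\Big)b(x)+\eta,\qquad b(x)=w\ln(1+e^{-x/w}),
\]
where $\eta=2\int(|x|+w)|r|^2dx\le\Gamma\delta$. The function $b$ satisfies
\[
b\ge(-x)_+,\quad|b'|\le b/w,\quad0<b''\le\min(1/w,b/w^2),\quad|b'''|\le b''/w .
\]
The first two properties show that $a(x'-x)$ is bounded both by $e^{1+|x'|}b(x)$ and by $b(x)+|x'|+w$. We also have $\int e^{|x|}S_g^2dx\le8$ for $g\ge1$, and $\rho(t_f)\le2S_R^2+2|r|^2$. Hence $I\le(16e+2)b+\eta\le J$ at $t=0$ and $t=t_f$. Uniformly in $t$, $I\to0$ as $x\to+\infty$, and $I\sim2|x|$ as $x\to-\infty$.

If $I-J$ were positive somewhere, it would thus attain its maximum at a point with $0<t<t_f$. There the second difference in Eq.~(\ref{Ixx}) is at most that of $J$, so $m\le CDb''(x)$. Eq.~(\ref{Itt}) then gives
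\[
-\frac{100\,b}{T^2}=J_{tt}\ge I_{tt}\ge-Cb''\Big(\frac1{D^2}+\frac{M^2D^2}{w^2}\Big)\ge-\frac{CM}{w^3}\,b .
\]
(At a jump of $g$, $I_t$ is continuous and we use a one-sided second derivative.) This is impossible if the absolute constant $C_2$ is large. We fix such a $C_2$, and choose $C_1$ after it. So $I\le J$ everywhere, and evaluating at $x=L-w$ we obtain
\begin{equation}\label{conf}
A(L)^2\le\Gamma\big(e^{-L/w}+\delta\big).
\end{equation}

\medskip\noindent{\it Decay of the tails.}
We next improve the decay length $w$ to a length of order one. Let
\[
\beta(k)=\sqrt{T/\pi}\int_k^\infty e^{-Ts^2}ds,
\]
and let $P_-$ and $P_+$ be the Fourier multipliers $\beta(k)$ and $\beta(-k)$. They have norm one and sum to the identity. Duhamel's formula, used forward for $P_-\psi$ and backward for $P_+\psi$, reads
\begin{eqnarray}
\psi(t)&=&P_-e^{it\partial_x^2}\psi(0)+i\int_0^tP_-e^{i(t-s)\partial_x^2}F(s)\,ds\nonumber\\
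&&+\,P_+e^{i(t-t_f)\partial_x^2}\psi(t_f)-i\int_t^{t_f}P_+e^{i(t-s)\partial_x^2}F(s)\,ds .\label{duh}
\end{eqnarray}
Conjugation by $e^{\alpha x}$, $\alpha\ge0$, replaces $k$ by $k+i\alpha$ in each multiplier. We have $|\beta(k+i\alpha)|\le e^{T\alpha^2}\beta(k)$, and $\beta(k)\le e^{-Tk^2}$ for $k\ge0$. Hence
\[
\big|\beta(k+i\alpha)e^{-i(k+i\alpha)^2t}\big|\le e^{T\alpha^2}\beta(k)e^{2k\alpha t}\le e^{2T\alpha^2},\qquad0\le t\le T .
\]
The same bound holds for $P_+$ with $-T\le t\le0$. Taking $\alpha=d/4T$, we see that every operator in Eq.~(\ref{duh}) has norm at most $e^{-d^2/8T}$ from $L^2(x<L)$ to $L^2(x>L+d)$. We split the data and the source at $x=L$, and use Eq.~(\ref{Fbd}) and $\|S_g\|_{L^2(x>L)}\le\sqrt2e^{-gL}$. For $L,d\ge0$ this gives
\begin{equation}\label{rec}
A(L+d)\le\Gamma\big(e^{-L}+\delta+A(L)^2+e^{-d^2/8T}\big).
\end{equation}
To iterate this inequality, define for $j\ge0$
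\[
X_j=20\Big(\frac65\Big)^j\ln(4\Gamma),\qquad L_j=3wX_0+\frac54X_j+40\sqrt{TX_j} .
\]
Let $X$ be the first $X_j$ that exceeds $10^6(T+3wX_0)$. The corresponding $L_j$ is less than $4X/3$. Suppose, for a contradiction, that
\begin{equation}\label{hyp}
\delta\le e^{-3X}.
\end{equation}
Eq.~(\ref{conf}) gives $A(L_0)^2\le2\Gamma e^{-3X_0}\le e^{-2X_0}$. Assume that $A(L_j)\le e^{-X_j}$ with $X_j<X$, and take $d=\sqrt{10TX_j}\le L_{j+1}-L_j$ in Eq.~(\ref{rec}). Then $A(L_{j+1})\le4\Gamma e^{-5X_j/4}\le e^{-X_{j+1}}$. By induction,
\begin{equation}\label{tail}
A(4X/3)\le e^{-X}.
\end{equation}

\medskip\noindent{\it Survival of the initial tail.}
Consider the free wave packet
\[
\zeta(x,t)=\Big(1+\frac{it}T\Big)^{-1/2}\exp\Big(-\frac{(x-3X/2)^2}{4(T+it)}\Big).
\]
For $0\le t\le T$ it satisfies $\|\zeta\|\le CT^{1/4}$ and
\[
\|\zeta\|_{L^2(x<4X/3)}\le CT^{1/4}e^{-X^2/288T}\le CT^{1/4}e^{-2X} .
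\]
From Eq.~(\ref{gpe}) we have the exact identity
\begin{equation}\label{overlap}
\int\psi(0)\bar\zeta(0)\,dx=\int\psi(t_f)\bar\zeta(t_f)\,dx-i\int_0^{t_f}\!\!\int F\bar\zeta\,dx\,dt .
\end{equation}
On the left the integrand is positive and ${\rm sech}\,x\ge e^{-|x|}$. The interval $[3X/2-1,3X/2]$ alone contributes at least $e^{-1/4}e^{-3X/2}$. On the right we split the integrals at $x=4X/3$. Beyond this point $\psi(t_f)$ has norm at most $\sqrt2e^{-8X/3}+\delta$, because $R\ge2$. By Eqs.~(\ref{Fbd}), (\ref{hyp}) and (\ref{tail}), the right side is then at most $CT^{1/4}\Gamma e^{-2X}$ in modulus. This requires $e^{X/2}\le CT^{1/4}\Gamma$, whereas $e^{X/2}\ge(4\Gamma)^{10}$ and $C_1$ is large.

Thus Eq.~(\ref{hyp}) is false. Since $X\le C(T+w\ln\Gamma)$, we conclude that {\it every variation obeying Eq.~(\ref{class}) leaves an error}
\begin{equation}\label{lower}
\delta\ge\exp\Big(-C\big[T+(MT^2)^{1/3}\ln(MT)\big]\Big).
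\end{equation}
Notice that the leading term for large $T$ depends neither on the compression factor nor on the strength $M$ of the control.

\section{Explicit results}

Consider first a ramp of fixed shape, $g=g_0(t/t_f)$, with $\omega=0$. Here $g_0$ is positive, infinitely differentiable, and constant on each side of $[0,1]$. Then $\tau_f=O(t_f)$ and $K^{(j)}=O(t_f^{-j-2})$. For each $n$, Eq.~(\ref{slow}) holds with $\Lambda$ a small multiple of $t_f$ and $B$ independent of $t_f$. By Eq.~(\ref{upper}), the error decreases faster than any power of $t_f$, with constants that depend on the shape and on $R$.

To remove the dependence on $R$ and approach the limit (\ref{lower}), we let $g$ grow linearly in $\tau$ and round the two corners with a classical cutoff \cite[Section 1.3]{Hormander}. Put $\Lambda=2C_0n$, so that $\epsilon=1/2$. Let $\chi$ be the convolution of the uniform probability densities on the intervals $[0,4\Lambda/k]$, $k=1,\dots,n+2$. It is of class $C^n$ and is supported in $[0,\ell]$, where $\ell=4\Lambda\sum_{k=1}^{n+2}k^{-1}$. For any $R>1$ we take
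\begin{equation}\label{ramp}
g(\tau)=1+\int_0^\ell\chi(s)\min\Big\{\frac{(\tau-s)_+}\ell,\,R-1\Big\}ds,\qquad t=\int_0^\tau\frac{d\tau'}{g^2} .
\end{equation}
This function increases from $1$ to $R$ on $[0,\tau_f]$, with $\tau_f=R\ell$. On that interval
\begin{equation}\label{gprop}
g\ge\max(1,\tau/\ell),\qquad\ell g_{\tau\tau}=\chi(\tau)-\chi(\tau-(R-1)\ell).
\end{equation}
The first relation gives $t_f\le2\ell$ for every $R$. For $R>2$ the ramp has three stages. The first imprints a small chirp, in the second the width $1/g$ decreases linearly in $t$, and the third removes the chirp.

We check Eq.~(\ref{slow}) for $0\le\omega\le1/(2\ell)$. The $k$-th factor of $\chi$ has height $k/(4\Lambda)$, and its derivative is a measure of total variation $k/(2\Lambda)$. Placing one derivative on each of the first $j$ factors, we get $2|\chi^{(j)}|\le(j+1)!\,(2\Lambda)^{-j-1}$ for $j\le n$. Together with $0\le g_\tau\le1/\ell$, this gives
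\[
|g^{(j)}|\le\ell^{-1}(j-1)!\,(2\Lambda)^{1-j},\qquad1\le j\le n+2 .
\]
Let $P$ be the Taylor polynomial of $g$ of degree $n+2$ at $\tau_0$. In the complex disc $|\tau-\tau_0|\le\Lambda$ we have $|P-g(\tau_0)|\le2\Lambda/\ell\le1/2$ and $|P''|\le2/(\ell\Lambda)$. The function $-P''/(4P)+\omega^2/P^4$ agrees with $K$ to order $n$ at $\tau_0$. Cauchy's estimate therefore gives
\begin{equation}\label{kappa}
\kappa(\tau_0)\le\frac1{\ell\Lambda}+\frac{16\omega^2}{g(\tau_0)^4}\le\frac1{\Lambda^2} .
\end{equation}
The first term is absent outside two intervals of length $\ell$. Using Eq.~(\ref{gprop}), we find
\[
\int_0^{\tau_f}\kappa\,d\tau\le\frac2\Lambda+\frac{16}{3\ell}\le\frac4\Lambda,\qquad
\int_0^{\tau_f}\tau|K|\,d\tau\le\frac12+\omega^2\ell^2\le\frac34 .
\]
So Eq.~(\ref{slow}) holds with $B=1$ for large $n$, and Eq.~(\ref{upper}) gives $\delta\le C2^{-n}$.

Given $T$, we choose the largest $n$ with $2\ell\le T$. Since $\ell\le Cn\ln n$, we have $n\ge cT/\ln T$. Hence {\it there is an absolute constant $T_0$ such that, for all $T\ge T_0$, $R>1$ and $0\le\omega\le1/T$, the ramp (\ref{ramp}) satisfies}
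\begin{equation}\label{main}
t_f\le T,\qquad\delta\le\exp(-cT/\ln T).
\end{equation}
As Eq.~(\ref{upper}) holds in $H^1$, the final peak density equals that of $S_R$ with the same relative accuracy. For $\omega=0$ it is $R$ times the initial one.

Finally, we compare this with the lower bound. Let $\omega=0$ and $2\le R\le M$. Denote by $T_{min}(\delta)$ the infimum of the times $T\ge1$ for which some variation obeying Eq.~(\ref{class}) has error at most $\delta$. The ramp (\ref{ramp}) belongs to this class. In Eq.~(\ref{lower}) we have $(MT^2)^{1/3}\ln(MT)\le C(T+M\ln^3M)$. This follows from Young's inequality when $T\le M^2$, and from $T^{5/6}\ln T\le CT$ otherwise. Eqs.~(\ref{lower}) and (\ref{main}) then give
\begin{equation}\label{limit}
c\,\ln\frac1\delta\ \le\ T_{min}(\delta)\ \le\ C\,\ln\frac1\delta\;\ln\ln\frac1\delta ,
\end{equation}
with absolute constants. The upper bound holds for $\delta$ below an absolute threshold. The lower bound holds once $\ln(1/\delta)\ge CM\ln^3M$.

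Every piecewise $C^1$ protocol of finite duration obeys Eq.~(\ref{class}) for some $T$ and $M$. This includes the inverse engineered and bang-bang types of Refs.~\cite{Li1,Huang}. For $\omega=0$ and $R\ge2$, none of them can therefore be exact. This does not prevent them from being accurate enough in practice.

\section{Conclusions}

We have proved the adiabatic compression law for bright solitons, with error bounds that are uniform in the compression factor. An explicit monotone change of the scattering length reaches any final width in a time that depends only on the required accuracy, also in a weak trap. Without a trap, as the error tends to zero, no protocol of bounded size and variation is faster by more than a factor of order $\ln\ln(1/\delta)$.

We have not decided whether this last factor can be removed, and we have not evaluated the constants, so the results are scaling laws rather than laboratory times. Stronger traps, dark solitons and spatial variations of the scattering length are not covered. All statements concern the one-dimensional GPE. In an experiment the compression factor is limited by the quasi one-dimensional condition discussed in Ref.~\cite{AS}, and by the available sweep rate, which grows as $g^2/\ell$ along the ramp.

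\section*{References}
\begin{thebibliography}{99}

\bibitem{Strecker}
Strecker K.E., Partridge G.B., Truscott A.G., and Hulet R.G., {\it Nature,} {\bf 417} (2002) 150.

\bibitem{Khaykovich}
Khaykovich L. et al., {\it Science,} {\bf 296} (2002) 1290.

\bibitem{AS}
Abdullaev F.Kh. and Salerno M., {\it J. Phys. B,} {\bf 36} (2003) 2851; arXiv:cond-mat/0306624.

\bibitem{Li1}
Li J., Sun K., and Chen X., {\it Sci. Rep.,} {\bf 6} (2016) 38258.

\bibitem{Li2}
Li J., Fogarty T., Campbell S., Chen X., and Busch Th., {\it New J. Phys.,} {\bf 20} (2018) 015005.

\bibitem{Li3}
Li Y., Kong Q., Yang X., and Chen X., arXiv:2609.06600.

\bibitem{Huang}
Huang T.-Y., Zhang J., Li J., and Chen X., arXiv:2009.09369.

\bibitem{Gang}
Gang Z. and Grech P., arXiv:1508.02351.

\bibitem{FKJ}
Fermanian Kammerer C. and Joye A., arXiv:1906.11069.

\bibitem{BS}
Bachmann S. and Schraven S., arXiv:2611.02231.

\bibitem{FGJS}
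Fr\"ohlich J., Gustafson S., Jonsson B.L.G., and Sigal I.M., {\it Commun. Math. Phys.,} {\bf 250} (2004) 613.

\bibitem{Abou}
Abou Salem W.K., arXiv:0707.0272 and arXiv:0710.0660.

\bibitem{Munoz}
Mu\~noz C., arXiv:1002.1295 and arXiv:1202.5807.

\bibitem{Liang}
Liang Z.X., Zhang Z.D., and Liu W.M., {\it Phys. Rev. Lett.,} {\bf 94} (2005) 050402.

\bibitem{PTK}
P\'erez-Garc\'{\i}a V.M., Torres P.J., and Konotop V.V., {\it Physica D,} {\bf 221} (2006) 31.

\bibitem{Quiroga}
Quiroga-Teixeiro M.L. et al., {\it JOSA B,} {\bf 13} (1996) 687.

\bibitem{Turitsyn}
Turitsyn S.K., {\it Opt. Lett.,} {\bf 44} (2019) 1448.

\bibitem{Neishtadt}
Neishtadt A.I., {\it J. Appl. Math. Mech.,} {\bf 48} (1984) 133.

\bibitem{Nenciu}
Nenciu G., {\it Commun. Math. Phys.,} {\bf 152} (1993) 479.

\bibitem{Weinstein}
Weinstein M.I., {\it SIAM J. Math. Anal.,} {\bf 16} (1985) 472; {\it Commun. Pure Appl. Math.,} {\bf 39} (1986) 51.

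\bibitem{KPV}
Kenig C.E., Ponce G., and Vega L., {\it Commun. Pure Appl. Math.,} {\bf 56} (2003) 1247; arXiv:1201.5587.

\bibitem{EKPV}
Escauriaza L., Kenig C.E., Ponce G., and Vega L., arXiv:math/0509199.

\bibitem{Cazenave}
Cazenave T., {\it Semilinear Schr\"odinger Equations,} AMS, Providence, 2003.

\bibitem{Carles}
Carles R., {\it Commun. Math. Sci.,} {\bf 9} (2011) 937.

\bibitem{CL}
Cazenave T. and Lions P.-L., {\it Commun. Math. Phys.,} {\bf 85} (1982) 549.

\bibitem{Hormander}
H\"ormander L., {\it The Analysis of Linear Partial Differential Operators I,} Springer, Berlin, 1983.

\end{thebibliography}
\end{document}
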